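\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{A Classification of Integrable Vector Evolution Equations of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Overview}
Wolf \cite{W} reports on a computer classification, obtained with Sokolov
\cite{SoW}, of $O(N)$-invariant evolution equations for one vector unknown.
It treats homogeneous polynomial equations for three weights and three pairs
of orders of equation and symmetry, and it yields three equations. In
\cite{SoW} it is also stated, without proof, that their hierarchies exhaust
the homogeneous polynomial case for all positive weights.

Later work dropped polynomiality, but stayed at order three and imposed an
ansatz: equations on a sphere \cite{MS02}, of divergence form \cite{MS04},
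of geometric type \cite{MS19}, with a first order substitution \cite{B13},
and others \cite{BM,B24}. According to \cite{B24}, even the general third
order problem is unfinished. Results valid in all orders are known for scalar
equations \cite{SaW,Chen} and for polynomial two-component systems
\cite{MNW}.

This paper gives a complete classification of the vector equations with unit
leading coefficient that are analytic at $U=0$. The orders of the equation and
of the symmetry are arbitrary, and neither polynomiality nor homogeneity is
assumed. Up to point transformations, every such equation with one non-trivial
symmetry is linear or belongs to the hierarchy of one of seven explicit third
order equations with parameters. The statement in \cite{SoW} follows as a
special case.

The result is formulated in section \ref{result} and proved, without computer
algebra, in sections \ref{symbols}--\ref{complete}. The large bi-linear
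systems of \cite{W} are replaced by one functional equation. Convergence is
dealt with in the appendix.

\section{The classification of regular vector evolution equations}
\label{result}
Let $U(t,x)$ be a vector of arbitrary dimension $N$. We write $D=\partial_x$,
$U_i=D^iU$ and $|X|^2=\sca XX$. Constants are complex. As in \cite{SoW}, no
coefficient depends on $N$, so the scalar products $\sca{U_i}{U_j}$, $i\le j$,
are independent variables.

An {\em isotropic series} is a formal sum $K=K^{(1)}+K^{(3)}+\cdots$ in which
$K^{(d)}$ is a finite linear combination of monomials
\begin{equation}\label{mon}
\sca{U_{i_1}}{U_{i_2}}\cdots\sca{U_{i_{d-2}}}{U_{i_{d-1}}}\,U_{i_d}.
\end{equation}
We have $K^{(1)}=L(D)U$ for a polynomial $L$, called the {\em linear part}.
The series is {\em analytic} if it involves finitely many $U_i$ and converges
near the origin for every $N$. We call an equation {\em regular} if it has the
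form
\begin{equation}\label{eq}
U_t=K=U_n+f_{n-1}U_{n-1}+\cdots+f_0U,\qquad n\ge2,
\end{equation}
where $K$ is analytic and the $f_i$ depend on the scalar products of
$U,\dots,U_{n-1}$. All homogeneous polynomial equations of positive weight
with leading term $U_n$, $n\ge2$, are regular.

A {\em symmetry} is an isotropic series $S$ with $[K,S]=K_*S-S_*K=0$, where
$*$ denotes the Fr\'echet derivative. It need not converge or have finite
order. It is {\em non-trivial} if it is not a linear combination of $K$ and
$U_1$. The {\em point transformations}
\[
U\to\varphi(|U|^2)\,U,\qquad \varphi(0)=1,
\]
preserve the form (\ref{eq}) and all linear parts.

In the following list $b,c,\nu$ are arbitrary constants. The first equation is
\begin{equation}\tag{I}
U_t=U_3+3hU_2+3(h_x+h^2)U_1
+3\big(b|\nabla U|^2+c|\nabla^2U|^2-hh_x-h^3\big)U,
\end{equation}
where $\nabla=D+h$ and $h$ is the root of $h=b|U|^2+c|U_1+hU|^2$ that vanishes
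at the origin. The next three are written for an unknown $Q$, with
$q=\sqrt{1-c|Q|^2}$, $q_i=D^iq$ and $\sigma=q_1^2+c|Q_1|^2$:
\begin{align}
Q_t&=Q_3+\tfrac32(\sigma Q)_x+\tfrac32b|Q|^2Q_1,\tag{II}\\
Q_t&=Q_3+3c\big(|Q|^2Q_1+\sca{Q}{Q_1}Q\big),\tag{III}\\
Q_t&=Q_3+3\sigma Q_1+\tfrac32\sigma_xQ.\tag{IV}
\end{align}
Each of these has a modification. It is obtained by solving the first relation
of the corresponding pair below for $Q=U_1+\nu U+\cdots$ and substituting the
result into the second.

With $\kappa=c\nu^2-b$ and
$C_\pm(X)=X\pm\frac\kappa4\big(|U|^2X-2\sca XUU\big)$,
\begin{equation}\tag{II$'$}
\begin{aligned}
U_x={}&C_+(Q)-\nu qU,\\
U_t={}&\big(\nu^2+\tfrac32\sigma+\tfrac12b|Q|^2\big)U_x+C_+(Q_2)-\nu q_2U\\
&+\nu C_-(q_1Q-qQ_1)+\kappa\big(\sca{Q_1}UQ-\sca QUQ_1\big).
\end{aligned}
\end{equation}
With $Z=Q_2+2c|Q|^2Q$,
\begin{equation}\tag{III$'$}
\begin{aligned}
U_x={}&Q-\nu U+c\sca QUU,\\
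U_t={}&\nu^2U_x+Z+c\sca ZUU-\nu Q_1+c\big(\sca QUQ_1-\sca{Q_1}UQ\big)\\
&+c\nu\big(\sca{Q_1}UU-\sca QUQ-|Q|^2U\big).
\end{aligned}
\end{equation}
With $r_i=q_i+c\nu\sca{Q_i}U$ and $Y_i=Q_i-\nu q_iU$,
\begin{equation}\tag{IV$'$}
\begin{aligned}
U_x={}&r_0Y_0,\\
U_t={}&(\nu^2+3\sigma)U_x+\nu(r_1Y_0-r_0Y_1)+r_0Y_2-r_1Y_1+r_2Y_0.
\end{aligned}
\end{equation}

\medskip\noindent{\bf Theorem 1.}
{\it
\begin{itemize}
\item[(a)] Each of the seven equations is regular of order three. For every
odd polynomial $L$ it has exactly one symmetry with linear part $L$. These
symmetries are analytic and commute. We call them its hierarchy.
\item[(b)] A regular equation of any order has a non-trivial symmetry iff an
analytic point transformation reduces it to a linear equation or to a member
of one of these hierarchies.
\item[(c)] Two equations of the list are related by a point transformation iff
they have the same invariants $\alpha,\beta$ in table 1.
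\end{itemize}}

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|l|}\hline
equation & $\beta(\xi,\eta)$ & weights $\lambda$ of the homogeneous cases\\ \hline
(I) & $0$ & $\frac12$ ($c=0$), \ $-\frac12$ ($b=0$)\\ \hline
(II) & $\frac32\xi(c\eta^2-b)$ & $1$ ($c=0$), \ $0$ ($b=0$)\\ \hline
(III) & $\frac32c(\eta-\xi)$ & $1$\\ \hline
(IV) & $\frac32c\xi\eta(\eta-\xi)$ & $0$\\ \hline
(II$'$) & $\frac32(\nu^2-\xi^2)\xi(c\eta^2-b)$ & $0$ ($\nu=c=0$), \ $-1$ ($\nu=b=0$)\\ \hline
(III$'$) & $\frac32c(\nu^2-\xi^2)(\eta-\xi)$ & $0$ ($\nu=0$)\\ \hline
(IV$'$) & $\frac32c(\nu^2-\xi^2)\xi\eta(\eta-\xi)$ & $-1$ ($\nu=0$)\\ \hline
\end{tabular}\vspace{6pt}\\
Table 1. The invariants, defined in section \ref{invariants}. For (I),
$\alpha=3(b-c\xi^2)(\eta^2-\xi^2)$. In all other rows
$\alpha=-\eta\,\beta(\xi,-\xi)/\xi$.
\end{center}

In particular, one non-trivial symmetry implies infinitely many. Unless the
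equation is linearizable by a point transformation, its order is odd and it
has a symmetry of order three. So there are no regular vector hierarchies of
Burgers, Sawada--Kotera or Kaup--Kupershmidt type.

An equation is $\lambda$-homogeneous if it admits the scalings
$(x,t,U)\to(k^{-1}x,k^{-n}t,k^\lambda U)$.

\medskip\noindent{\bf Corollary.}
{\it Up to point transformations and scalings of $U$, the non-linear
$\lambda$-homogeneous regular equations with a non-trivial symmetry form ten
hierarchies, apart from those reducible to linear equations. There are
$2,1,4,1,2$ of them for $\lambda=1,\frac12,0,-\frac12,-1$ respectively. For
$\lambda>0$ no point transformation is needed.}

\medskip
Comments: The three equations of \cite{W,SoW} are (I) with $c=0$, (II) with
$c=0$, and (III). For $c\ne0$, (II) is the Golubchik--Sokolov equation
\cite{GS} with an $O(N)$-invariant anisotropy, and (IV) is an equation on the
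sphere from \cite{MS02}. The count for $\lambda=0$ agrees with the four third
order equations in List 1 of \cite{MS19}. Modified equations also occur in the
literature quoted above, and no novelty is claimed for any individual
equation. What is new is the completeness of the list, in all orders and
without an ansatz. Equations singular at $U=0$, such as the vector
Schwarz--KdV equation, and equations with a non-constant leading coefficient
are not covered.

\section{Symbols and Common Factors}\label{symbols}
We use the symbolic method of Sanders and Wang \cite{SaW}. The {\em symbol} of
(\ref{mon}) is $\xi_1^{i_1}\cdots\xi_d^{i_d}$, averaged over the permutations
that preserve the pairing $\{1,2\},\dots,\{d-2,d-1\}$. This identifies the
expressions of degree $d$ with the polynomials invariant under these
permutations, and we use the same letter for both. The differential order
becomes the degree in a single variable. The operation $X\mapsto[L(D)U,X]$
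becomes multiplication by
\[
G_L=L(\xi_1+\cdots+\xi_d)-L(\xi_1)-\cdots-L(\xi_d).
\]
If $\deg L=n\ge2$ and $d\ge3$, then $G_L$ has degree exactly $n-1$ in each
variable. We write $G_n$ when $L=\xi^n$.

If $K$ and $S$ have linear parts $L$ and $M$, then $[K,S]=0$ reads
\begin{equation}\label{rec}
G_LS^{(d)}-G_MK^{(d)}+\sum_{i+j=d+1,\ i,j\ge3}[K^{(i)},S^{(j)}]=0,
\qquad d=3,5,\dots
\end{equation}

\noindent{\bf Lemma 1.}
{\it Let $K$ be regular. A symmetry is determined by its linear part $M$, and
any two symmetries commute. If $\deg M=m\ge1$, then the non-linear terms of
the symmetry have order at most $m-1$.}

\medskip\noindent{\em Proof.}
Equation (\ref{rec}) determines $S^{(d)}$ recursively. The bracket of two
symmetries is a symmetry with zero linear part, so it vanishes. By induction
on $d$, all terms of (\ref{rec}) other than the first have degree at most
$n+m-2$ in each variable. Hence $S^{(d)}$ has degree at most $m-1$ in each
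variable.\eop

Put $\Pi=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$, so that $G_3=3\Pi$ for
$d=3$. If $L$ is odd and $d=3$, then $\Pi$ divides $G_L$ and
\begin{equation}\label{lim}
\frac{G_L}{\Pi}(\xi,-\xi,\eta)=\frac{L'(\eta)-L'(\xi)}{\eta^2-\xi^2}.
\end{equation}
For monomials $L,M$ the next lemma is due to Beukers, Sanders and Wang
\cite{Beu,SaW}.

\medskip\noindent{\bf Lemma 2.}
{\it Let $\deg L=n\ge2$ and $\deg M=m\ne n$, where $M$ is not a constant
multiple of $\xi$. Then $G_L$ and $G_M$ are coprime for every odd $d\ge3$,
with one exception: if $d=3$ and $L,M$ are both odd, their greatest common
divisor is $\Pi$. Moreover, $G_n$ is irreducible for $d\ge5$.}

\medskip\noindent{\em Proof.}
If $m\le1$, then $G_M$ is a non-zero constant. So let $m\ge2$.

We begin with monomials. At a singular point of the projective hypersurface
$G_n=0$ we may take $\sum\xi_i=1$, and then $\xi_i^{n-1}=1$ for all $i$. There
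are finitely many such points. For $d\ge5$ two components would meet in
positive dimension, so $G_n$ is irreducible.

Let $d=3$. If three numbers of modulus one have sum $1$, two of them are
opposite. Thus singular points exist only for odd $n$, and they lie on the
lines $\Pi=0$. For even $n$ the curve is therefore smooth, and $G_n$ is
irreducible. For odd $n\ge5$, (\ref{lim}) shows that $G_n/\Pi$ has only simple
zeros on these lines. So it also defines a smooth curve and is irreducible. It
is not proportional to a $G_m$ with $m$ even, since
$G_m(\xi,-\xi,\eta)=-2\xi^m$ has a multiple zero. Comparing degrees now proves
the lemma for monomials.

In general, let $H$ be the greatest common divisor of $G_L$ and $G_M$. Its top
homogeneous part divides $G_n$ and $G_m$. So $H$ is constant unless $d=3$ and
$n,m$ are odd. In that case $H$ is symmetric up to a factor. If it is not
constant, its top part is $\Pi$, and
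\[
H=\Pi+k_1\sum\xi_i^2+k_2\sum_{i<j}\xi_i\xi_j+k_3\sum\xi_i+k_4 .
\]
Fix $\xi_2=\xi$, put $\xi_3=s-\xi$ and let $\xi_1\to\infty$. Since
$H/\xi_1^2=s+k_1+O(1/\xi_1)$, the equation $H=0$ has a root $s\to-k_1$. One of
$L,M$, call it $J$, has degree at least $5$. Along this root $G_J=0$, so
\[
J(\xi_1+s)-J(\xi_1)=J(\xi)+J(s-\xi)
\]
is bounded. Hence $s=O(\xi_1^{-4})$ and $k_1=0$. Now $H=0$ gives
$k_3\xi_1-k_2\xi^2+k_4\to0$ for every $\xi$, so $H=\Pi$. Finally,
$G_L(\xi,-\xi,\eta)=-L(\xi)-L(-\xi)$, so $\Pi$ divides $G_L$ iff $L$ is odd,
and likewise for $M$.\eop

\noindent{\bf Lemma 3.}
{\it Let $L,M$ be as in lemma 2. Let $K,\tilde K$ be regular with linear part
$L$, and let each have a symmetry with linear part $M$. If $L$ and $M$ are
both odd, assume also that $G_L$ divides $K^{(3)}-\tilde K^{(3)}$. Then
$K$ and $\tilde K$ are related by an analytic point transformation.}

\medskip\noindent{\em Proof.}
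Suppose that $K$ and $\tilde K$ agree in degrees below $d$. By (\ref{rec}) so
do their symmetries $S,\tilde S$, and
\[
G_L\,(S-\tilde S)^{(d)}=G_M\,(K-\tilde K)^{(d)} .
\]
By lemma 2, or by assumption in the exceptional case,
$(K-\tilde K)^{(d)}=\gamma G_L$ with a polynomial $\gamma$. The left side has
degree at most $n-1$ in each variable, so $\gamma$ is a constant.

The substitution $U\to U-\gamma|U|^{d-1}U$ subtracts $\gamma G_L$ from
$K^{(d)}$ and leaves the lower terms unchanged. Composing these substitutions
for $d=3,5,\dots$ gives a formal point transformation. It converges by the
appendix.\eop

\section{The Invariants of the Cubic Terms}\label{invariants}
In this section $K$ is regular, $S$ is a symmetry, and their linear parts
$L,M$ are odd, of different degrees $n,m\ge3$. By (\ref{rec}) for $d=3$ and
lemma 2,
\begin{equation}\label{cub}
K^{(3)}=\frac{G_L}{3\Pi}\,a,\qquad S^{(3)}=\frac{G_M}{3\Pi}\,a
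\end{equation}
with a polynomial $a(\xi_1,\xi_2,\xi_3)$ symmetric in $\xi_1,\xi_2$. Since
$G_L/\Pi$ has degree $n-3$ in each variable, $a$ has degree at most $2$ in
each variable. For $L=\xi^3$ we have $a=K^{(3)}$. Define
\[
\alpha(\xi,\eta)=a(\xi,-\xi,\eta),\qquad\beta(\xi,\eta)=a(\eta,\xi,-\xi).
\]
Both have degree at most $4$ in $\xi$ and at most $2$ in $\eta$. Also $\alpha$
is even in $\xi$, and
\begin{equation}\label{match}
\alpha(\xi,-\xi)=\beta(\xi,-\xi).
\end{equation}
The pair $\alpha,\beta$ determines $a$ modulo $\Pi$, and hence $K^{(3)}$
modulo $G_L$. A point transformation changes $a$ by a multiple of $\Pi$, so
$\alpha$ and $\beta$ are invariants. They are the amplitudes of the resonant
interactions; the use of such amplitudes to test integrability goes back to
Zakharov and Schulman \cite{ZS}.

\medskip\noindent{\bf Lemma 4.}
{\it If $\beta=0$, then $\alpha=3(b-c\xi^2)(\eta^2-\xi^2)$ for some $b,c$.
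If $\beta\ne0$, then $\alpha=-\eta\,\beta(\xi,-\xi)/\xi$, and $\beta$ is the
product of an even polynomial in $\xi$ of degree at most $2$ with one of
\[
\xi(c\eta^2-b),\qquad \eta-\xi,\qquad \xi\eta(\eta-\xi).
\]}

\noindent{\em Proof.}
If $\beta=0$, then (\ref{match}) and the evenness in $\xi$ show that
$\eta^2-\xi^2$ divides $\alpha$. The degree bounds give the stated form. From
now on let $\beta\neq0$, and put
\[
f=\frac{\alpha}{\eta^2-\xi^2},\qquad g=\frac{\beta}{\eta^2-\xi^2}.
\]

{\em Step 1: the quintic condition.}
Take generic $\xi,\eta,\zeta$ and substitute
\[
U=\sum_\omega V_\omega e^{\omega x},\qquad
\omega\in\{\xi,-\xi,\zeta,-\zeta,\eta\},
\]
with arbitrary constant vectors $V_\omega$, into (\ref{rec}) for $d=5$. Keep
the part that is linear in each of the five vectors. Both $G_L$ and $G_M$
vanish at $(\xi,-\xi,\zeta,-\zeta,\eta)$. So this part of $[K^{(3)},S^{(3)}]$
is zero. It is a sum over the ten triples of exponents that can enter the
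inner cubic term.

Four triples have the form $(\pm\xi,\pm\zeta,\eta)$. If $w$ is the sum of such
a triple, the outer triple is $(w,\mp\xi,\mp\zeta)$. The values of $G_L$ at
the inner and outer triples are opposite, and the same holds for $G_M$. By
(\ref{cub}) the contribution is a multiple of $G_LG_M-G_MG_L=0$.

The other six triples contain a pair of opposite exponents. Put
$P=V_{-\xi}V_\xi^T$. By (\ref{lim}), the part of $K^{(3)}$ linear in
$V_\xi,V_{-\xi},V_\omega$ is
$\frac23\big(L'(\omega)-L'(\xi)\big)\Gamma(\xi,\omega)V_\omega e^{\omega x}$,
where
\[
\Gamma(\xi,\omega)=f(\xi,\omega)\tr P+g(\xi,\omega)P+g(-\xi,\omega)P^T .
\]
Define $\Gamma(\zeta,\omega)$ in the same way with $R=V_{-\zeta}V_\zeta^T$ in
place of $P$. Let $\delta_\zeta\Gamma(\xi,\eta)$ be the result of the
replacement
\[
P\to\Gamma(\zeta,-\xi)P+P\,\Gamma(\zeta,\xi)^T
\]
in $\Gamma(\xi,\eta)$, and define $\delta_\xi\Gamma(\zeta,\eta)$
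symmetrically. Write $l_\omega=L'(\omega)$ and $m_\omega=M'(\omega)$. The six
triples contribute to $K^{(3)}_*S^{(3)}$ the vector $\frac49V_\eta e^{\eta x}$
multiplied on the left by
\begin{multline*}
(l_\eta-l_\xi)\big\{(m_\eta-m_\zeta)\,\Gamma(\xi,\eta)\Gamma(\zeta,\eta)
+(m_\xi-m_\zeta)\,\delta_\zeta\Gamma(\xi,\eta)\big\}\\
+(\xi\leftrightarrow\zeta).
\end{multline*}
Subtract the same expression with $l$ and $m$ exchanged. Each of the four
coefficients becomes $\pm\Delta$, where
\[
\Delta=(l_\eta-l_\xi)(m_\eta-m_\zeta)-(m_\eta-m_\xi)(l_\eta-l_\zeta).
\]
We have $\Delta\ne0$ because $1,L',M'$ are linearly independent. Thus $L$ and
$M$ drop out, leaving an equation of classical Yang--Baxter type:
\[
[\Gamma(\xi,\eta),\Gamma(\zeta,\eta)]
+\delta_\zeta\Gamma(\xi,\eta)-\delta_\xi\Gamma(\zeta,\eta)=0 .
\]
For large $N$ the different contractions of the vectors are linearly
independent. The coefficients of $(\tr R)P$ and of $PR$ give
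\begin{gather}
\big(f(\zeta,\xi)+f(\zeta,-\xi)\big)\,g(\xi,\eta)=0,\label{odd}\\
g(\xi,\eta)g(\zeta,\eta)+g(\xi,\eta)g(-\zeta,\xi)
-g(\zeta,\eta)g(\xi,-\zeta)=0.\label{fe}
\end{gather}
By (\ref{odd}), $\alpha$ is odd in $\eta$, hence proportional to $\eta$.
Together with (\ref{match}) this gives the formula for $\alpha$.

{\em Step 2: solution of the functional equation.}
Write (\ref{fe}) as
\begin{equation}\label{fe2}
\frac{g(\xi,-\zeta)}{g(\xi,\eta)}-\frac{g(-\zeta,\xi)}{g(\zeta,\eta)}=1 .
\end{equation}
Fixing a generic value of $\zeta$ shows that
\[
g(\xi,\eta)=\frac{\gamma(\xi)}{\psi(\eta)-\chi(\xi)}
\]
with rational functions $\gamma,\psi,\chi$. If $g$ did not depend on $\eta$,
(\ref{fe}) would give $g(\xi)g(-\zeta)=0$. So $\psi$ is not constant, and
(\ref{fe2}) becomes
\[
\frac{\psi(\eta)-\chi(\xi)}{\psi(-\zeta)-\chi(\xi)}
-\frac{\gamma(-\zeta)}{\gamma(\zeta)}\,
\frac{\psi(\eta)-\chi(\zeta)}{\psi(\xi)-\chi(-\zeta)}=1,
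\]
where $\psi(\eta)$ may be treated as an independent variable. Setting it equal
to $\chi(\zeta)$ gives $\chi(\zeta)=\psi(-\zeta)$. Its coefficient then gives
\[
\gamma(\zeta)\big(\psi(\xi)-\psi(\zeta)\big)
=\gamma(-\zeta)\big(\psi(-\zeta)-\psi(-\xi)\big).
\]
Differentiating, $\gamma(\zeta)\psi'(\xi)=\gamma(-\zeta)\psi'(-\xi)$. So
either $\gamma$ is odd and $\psi$ is even, or $\gamma$ is even and, after
adding a constant, $\psi$ is odd. In both cases
\[
g=\frac{\gamma(\xi)}{\psi(\eta)-\psi(-\xi)} .
\]

For generic $\xi$, the equation $\psi(\eta)=\psi(-\xi)$ has $\deg\psi$ distinct
finite roots $\eta$. They are poles of $g$, so they lie in $\{\xi,-\xi\}$.

If $\psi$ is even, it is therefore a M\"obius function of $\eta^2$. Then
$\beta$ is $c\eta^2-b$ times an odd function of $\xi$.

If $\psi$ is odd, then $\eta=\xi$ is not a root. So $\deg\psi=1$, and up to a
factor $\psi=\eta$ or $\psi=1/\eta$. Then $\beta=\gamma(\xi)(\eta-\xi)$ or
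$\beta=\gamma(\xi)\xi\eta(\eta-\xi)$ with $\gamma$ even.

Since $\beta$ is a polynomial of degree at most $4$ in $\xi$, the lemma
follows.\eop

\section{Construction of the Hierarchies}\label{exist}
It remains to realize every pair $\alpha,\beta$ of lemma 4 by a hierarchy of
regular equations.

\medskip\noindent{\bf Equation (I).}
We extend the linearization of the Ibragimov--Shabat equation \cite{Cal}. Let
$W_\tau=L(D)W$ with $L$ odd, and put $\rho=2(b|W|^2+c|W_1|^2)$. The symbol of
$\rho_\tau$ contains the factor $L(\xi_1)+L(\xi_2)$, which is divisible by
$\xi_1+\xi_2$. So $\rho_\tau=D\theta_L$ with $\theta_L$ quadratic in $W$.
Introduce $s$ by $s_x=\rho$, $s_\tau=\theta_L$. The flows of $(W,s)$ for
different $L$ commute, because their commutator applied to $s$ is a quadratic
expression annihilated by $D$.

Put $U=W/\sqrt s$ and $h=s_x/(2s)$. Then $W_i/\sqrt s=\nabla^iU$, so $h$
satisfies the algebraic equation given after (I). Every jet of $U$ near the
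origin arises in this way. We obtain the commuting flows
\[
U_\tau=L(\nabla)U-\tfrac12\theta_L(U,\nabla U,\dots)\,U .
\]
For $L=\xi^3$ we have $\theta_L=s_{xxx}-6(b|W_1|^2+c|W_2|^2)$ and
$s_{xxx}/(2s)=h_{xx}+6hh_x+4h^3$. This gives (I), which is visibly regular.

\medskip\noindent{\bf Zero curvature representations.}
Each of (II)--(IV) is the compatibility condition $A_t-B_x+[A,B]=0$ of a
system $\Psi_x=A\Psi$, $\Psi_t=B\Psi$. These representations are of known type
\cite{GS,AF}, and the primed pairs are their Riccati forms, or
pseudopotentials \cite{WE}. Put $u=(q,\sqrt c\,Q)$, so that $|u|^2=1$ and
$|u_1|^2=\sigma$.

For (II) assume $c\kappa\ne0$. Let $J={\rm diag}(0,b/c,\dots,b/c)$ and
$\Lambda={\rm diag}(\nu,\sqrt{\kappa/c},\dots,\sqrt{\kappa/c})$, so that
$\Lambda^2=\nu^2-J$. Take
\[
A=\begin{pmatrix}0&\Lambda u\\(\Lambda u)^T&0\end{pmatrix},\qquad
B=\begin{pmatrix}\Lambda(uu_1^T-u_1u^T)\Lambda&\Lambda w\\
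(\Lambda w)^T&0\end{pmatrix},
\]
where $w=u_2+\big(\nu^2+\frac32\sigma+\frac12\sca u{Ju}\big)u$. The diagonal
blocks of the compatibility condition vanish identically. The others give
\[
u_t=w_x+(uu_1^T-u_1u^T)\Lambda^2u
=u_3+\tfrac32(\sigma u)_x+\tfrac32\sca u{Ju}u_1,
\]
which is (II). The linear system preserves the cone of vectors proportional to
$(1-|V|^2,\,2V,\,1+|V|^2)$. Putting $V=\frac12\sqrt\kappa\,U$ gives (II$'$).

For (III) let $X_\pm=\nu^2Q\pm\nu Q_1+Z$ and take
\[
A=\begin{pmatrix}\nu&-cQ^T\\Q&0\end{pmatrix},\quad
B=\begin{pmatrix}\nu^3+c\nu|Q|^2&-cX_+^T\\
X_-&c(Q_1Q^T-QQ_1^T-\nu QQ^T)\end{pmatrix}.
\]
Again the diagonal blocks vanish, and both other blocks give
\[
Q_t=Z_x+c\big(|Q|^2Q_1-\sca Q{Q_1}Q\big),
\]
which is (III). Taking $\Psi$ proportional to $(1,U)$ gives (III$'$).

For (IV) assume $c\nu\ne0$. Take $A=\nu uu^T$ and
\[
B=\nu^3uu^T+\nu^2(uu_1^T-u_1u^T)
+\nu\big(u_2u^T+uu_2^T-u_1u_1^T+3\sigma uu^T\big).
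\]
The terms in $\nu^4,\nu^3,\nu^2$ cancel. The terms in $\nu$ give
$u_t=u_3+3\sigma u_1+\frac32\sigma_xu$, which is (IV). Taking $\Psi$
proportional to $(1,\nu\sqrt c\,U)$ gives (IV$'$).

Thus each primed pair is compatible in virtue of the unprimed equation
$Q_t=K$. The Taylor coefficients of this identity are polynomials in
$b,c,\nu$, so it holds for all values of the parameters.

In each pair, the derivative of the expression for $U_x$ with respect to $Q$
is the identity at the origin. So the first relation defines an analytic
substitution $Q=\Theta(U,U_1)$ with linear part $\xi+\nu$. The second defines
an equation $U_t=K^\nu$ of order at most three, and compatibility gives
\begin{equation}\label{miura}
\Theta_*K^\nu=K\circ\Theta .
\end{equation}
The coefficients of $U_4$ in (\ref{miura}) show that
$\partial K^\nu/\partial U_3$ is the identity. The linear terms show that the
linear part of $K^\nu$ is $\xi^3$. In particular $K^\nu$ is regular.

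\medskip\noindent{\bf Lemma 5.}
{\it For every odd $L$, the equations $K$ and $K^\nu$ have symmetries with
linear part $L$.}

\medskip\noindent{\em Proof.}
For isotropic series $S$ in $Q$ and $T$ in $U$, put
\[
X=[K,S],\qquad Y=[K^\nu,T],\qquad E=\Theta_*T-S\circ\Theta .
\]
Apply the commutator of the flows $T$ and $K^\nu$ to $\Theta$ and use
(\ref{miura}). The result is
\[
\Theta_*Y-X\circ\Theta=(K_*\circ\Theta)E-E_*K^\nu .
\]
We construct one series $S$, and a series $T$ for each $\nu\in\mathbb C$,
degree by degree. We start from their common linear part $L$. Suppose that
$X,Y,E$ vanish in degrees below $d$ for all $\nu$. With
$p=\xi_1+\cdots+\xi_d$, the identity gives
\begin{equation}\label{lift}
(p+\nu)\,Y^{(d)}-X^{(d)}\prod_i(\xi_i+\nu)=G_3\,E^{(d)} .
\end{equation}

We claim that $G_3$ divides $X^{(d)}$. For $d=3$ this holds because
$X^{(3)}=-G_LK^{(3)}$ and $L$ is odd. For $d\ge5$, take any zero of $G_3$ and
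choose $\nu$ to be the value of $-p$ at that point. Since $X$ does not depend
on $\nu$, (\ref{lift}) shows that $X^{(d)}\prod_i(\xi_i-p)$ vanishes on the
whole hypersurface $G_3=0$. The cubic $G_3$ is irreducible by lemma 2, which
proves the claim.

Subtract $X^{(d)}/G_3$ from $S$, so that $X^{(d)}$ becomes zero. Since $p+\nu$
and $G_3$ are coprime, (\ref{lift}) now gives $Y^{(d)}=G_3F$ and
$E^{(d)}=(p+\nu)F$ with a polynomial $F$. Subtracting $F$ from $T$ removes
both.\eop

By lemma 1 all these symmetries are unique, commute and have finite order. By
the appendix they are analytic. This proves theorem 1(a). Lemma 1 also shows
that the members with monic $L$ of degree at least $3$ are regular.

\section{Completeness of the List}\label{complete}
The cubic symbols $a$ of (I)--(IV) are, in this order,
\begin{gather*}
3(b+c\xi_1\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3),\qquad
\tfrac32\big(c\xi_1\xi_2(\xi_1+\xi_2+\xi_3)+b\xi_3\big),\\
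\tfrac32c(\xi_1+\xi_2+2\xi_3),\qquad
\tfrac32c\xi_1\xi_2(\xi_1+\xi_2+2\xi_3).
\end{gather*}
They give the first four rows of table 1. The cubic terms of (\ref{miura})
show that the cubic symbol $a^\nu$ of $K^\nu$ satisfies
\[
(\xi_1+\xi_2+\xi_3+\nu)\,a^\nu\equiv(\xi_1+\nu)(\xi_2+\nu)(\xi_3+\nu)\,a
\pmod\Pi .
\]
So a modification multiplies $\alpha$ and $\beta$ by $\nu^2-\xi^2$, which
gives the other three rows. Constant factors can be absorbed into $b$ and $c$.
Hence every pair allowed by lemma 4 occurs in table 1. By (\ref{cub}), all
members of order at least three of a hierarchy have the same invariants.

\medskip\noindent{\em Proof of theorem 1(b) and (c).}
Let $K$ be regular with linear part $L$, and let $S$ be a non-trivial symmetry
with linear part $M$. After subtracting a multiple of $K$ from $S$ we have
$\deg M\ne n$. By lemma 1, $M$ is not a constant multiple of $\xi$.

If $L$ or $M$ is not odd, lemma 3 with $\tilde K=L(D)U$ reduces $K$ to a
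linear equation.

If both are odd, choose an equation of the list with the same invariants as
$K$. Let $\tilde K$ be the member of its hierarchy with linear part $L$. It is
regular, it has a symmetry with linear part $M$, and $G_L$ divides
$K^{(3)}-\tilde K^{(3)}$. Lemma 3 reduces $K$ to $\tilde K$.

The converse in (b) follows from (a). Part (c) follows from the invariance of
$\alpha,\beta$ and from lemma 3 with $L=\xi^3$, $M=\xi^5$.\eop

\noindent{\em Proof of the corollary.}
If $K$ is $\lambda$-homogeneous, then $L=\xi^n$ and the symbol $K^{(d)}$ is
homogeneous of degree $n-(d-1)\lambda$. So $\alpha$ and $\beta$ are
homogeneous of degree $3-2\lambda$. The last column of table 1 lists all
non-zero homogeneous pairs, and the corresponding equations are homogeneous of
the stated weights. A scaling of $U$ multiplies $\alpha,\beta$ by an arbitrary
non-zero constant. This gives the count.

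For $\lambda>0$, the equation $\tilde K$ above can be taken linear or from one
of the three hierarchies with $\lambda=1,\frac12$. By lemma 1 it is
$\lambda$-homogeneous. Since $G_n$ has degree $n\ne n-(d-1)\lambda$, all
constants $\gamma$ in lemma 3 vanish, and $K=\tilde K$.\eop

\section*{Appendix: Convergence}
\begin{description}
\item[Point transformations:]
Let a formal point transformation relate two regular equations. Put $N=1$ and
write it as $u=\Phi(v)=v\varphi(v^2)$, so that
$\Phi'\tilde K=K\circ\Phi$. Apply $\partial^2/\partial v_1\partial v_{n-1}$
and set $v_1=v_2=\cdots=0$. This gives
\[
n\Phi''+k(\Phi)\,\Phi'^2=\tilde k(v)\,\Phi',
\]
where $k(u)$ is $\partial^2K/\partial u_1\partial u_{n-1}$ at $(u,0,\dots,0)$,
and $\tilde k$ is defined likewise. This is a non-singular analytic ODE. So
its formal solution $\Phi$ converges, and so does $\varphi$.

\item[Symmetries:]
Let $K$ be regular of order three. We show by induction on $j$ that an
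isotropic series $X$ of order at most $j$ is analytic whenever $[K,X]$ is.

For $j=0$ put $N=1$ and proceed as above. One obtains a linear analytic ODE
for $X(u)$ with leading term $3X''$, so $X$ converges.

For $j\ge1$, the matrix $H=\partial X/\partial U_j$ satisfies
\[
3DH+\Big[\frac{\partial K}{\partial U_2},H\Big]
=\frac{\partial[K,X]}{\partial U_{j+2}} .
\]
Choose a polynomial $U(x)$ whose jet of sufficiently high order vanishes at
$x=0$ and takes prescribed small values at $x=1$, and which depends linearly
on these values. Along $U(x)$ the relation is a linear ODE on $[0,1]$ with the
constant initial value $H(0)$. Its solution at $x=1$ is analytic in the
prescribed values. By uniqueness of formal solutions, its Taylor series is
$H$. So $H$ is analytic, and therefore so is $X-X|_{U_j=0}$. The induction
hypothesis applies to $X|_{U_j=0}$.
\end{description}

\end{document}
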